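\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\laa}{\mathfrak{a}}
\newcommand{\lab}{\mathfrak{b}}
\newcommand{\las}{\mathfrak{s}}
\newcommand{\laz}{\mathfrak{z}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\mathrm{tr}}
\numberwithin{equation}{section}

\begin{document}

\title{A Converse Theorem for Compact Gelfand Pairs of Arbitrary Rank}
\author{Claude}
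\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The zonal spherical functions of a compact Gelfand pair satisfy a second order differential equation and a triangular product rule. Both properties can be stated on any closed Riemannian manifold, without mention of a group. We prove that they force the group to exist: the manifold is a homogeneous space $G/K$, and $(G,K)$ is a Gelfand pair. This extends to all ranks, and to the non symmetric pairs, the characterization of the rank one spaces that follows from the work of Wang and Szab\'o. The group is first found on a projective variety at infinity, by means of the recent solution of the Campana--Peternell conjecture. It is then transported to the manifold through the poles of a Harish-Chandra series.
\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

Let $X$ be a closed connected Riemannian manifold of dimension $n$, with normalized volume and with Laplacian $\Delta\geq0$. A finite dimensional space $V$ of smooth functions on $X$, with orthonormal basis $f_a$, has the reproducing kernel
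\[ \phi(x,y)=\sum_a f_a(x)\overline{f_a(y)}. \]
Suppose for a moment that $X=G/K$ with a normal metric, where $G$ is a compact connected Lie group and $(G,K)$ is a Gelfand pair. Then $L^2(X)$ is a sum of distinct irreducible representations $V_\lambda$, and their highest weights form a finitely generated monoid. The kernel $\phi_\lambda$ of $V_\lambda$ is $\dim V_\lambda$ times a zonal spherical function. The Casimir operator gives a differential equation for $\phi_\lambda$, and the decomposition of tensor products gives a triangular expansion of $\phi_\lambda\phi_\mu$.

These two facts are the reason that spherical functions lead to orthogonal polynomials with the Sturm--Liouville property. The construction of matrix valued orthogonal polynomials by Heckman and van Pruijssen \cite{HvP} rests on their analogues for vector bundles. We take the two facts as axioms.

Let $\laa$ be a Euclidean space of dimension $r$, let $Z\subset\laa$ be a lattice of full rank, and let $\Lambda\subset Z$ be a finitely generated monoid which generates $Z$ as a group. Write $\nu\preceq\lambda$ if $(\lambda-\nu,\kappa)\geq0$ for all $\kappa\in\Lambda$.

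\begin{definition}\label{def}
A zonal system on $X$ is an orthogonal decomposition $L^2(X)=\bigoplus_{\lambda\in\Lambda}V_\lambda$ into non-zero spaces of smooth functions, permuted by complex conjugation, with the following properties.
\begin{itemize}
\item[(Z1)] There is $\rho\in\laa$ such that $\Delta$ acts on $V_\lambda$ by $c(\lambda)=(\lambda,\lambda+2\rho)$.
\item[(Z2)] The reproducing kernels satisfy
\[ \phi_\lambda\phi_\mu=\sum_{\nu\preceq\lambda+\mu}q_{\lambda\mu}^\nu\phi_\nu \]
with constants $q_{\lambda\mu}^\nu$, and $q_{\lambda\mu}^{\lambda+\mu}\neq0$.
\end{itemize}
\end{definition}

The spaces $V_\lambda$ are finite dimensional, $V_0$ consists of the constants, and $c(\lambda)>0$ for $\lambda\neq0$. The sum in (Z2) is finite, since $\nu\preceq\lambda$ in $\Lambda$ implies $|\nu|\leq|\lambda|$. Every Gelfand pair gives a zonal system, and in that case $\dim V_\lambda$ is a polynomial in $\lambda$ by Weyl's formula.

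In combinatorial language (Z2) describes a continuous commutative association scheme \cite{Voit} which is $Q$-polynomial in several variables \cite{BI,BKZZ}. Regularity of this kind need not come from a group. There are finite $Q$-polynomial schemes without any non-trivial automorphism, and there are non compact harmonic manifolds which are not two-point homogeneous \cite{DR}. For compact manifolds the positive results known to us concern rank one. Wang \cite{Wang} classified the compact two-point homogeneous spaces, which are the spaces studied in \cite{HvP}. Szab\'o \cite{Szabo} proved the Lichnerowicz conjecture that a compact simply connected harmonic manifold is one of them. The goal of this paper is the following theorem, which holds for all $r$.

\begin{theorem}\label{main}
Let $X$ carry a zonal system, and let $G$ be the identity component of the group of isometries of $X$ which preserve every $V_\lambda$. Then $G$ acts transitively, $X=G/K$, and $(G,K)$ is a Gelfand pair of rank $r$. If $\dim V_\lambda$ is a polynomial function on $\Lambda$, then the $V_\lambda$ are the irreducible constituents of $L^2(G/K)$.
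\end{theorem}

\begin{corollary}
The zonal systems with polynomial dimensions are decompositions of $L^2(G/K)$ into irreducible representations, for Gelfand pairs $(G,K)$ with $G$ compact and connected. All such pairs occur.
\end{corollary}

Thus the two axioms single out the symmetric spaces of all ranks together with the non symmetric spaces of Kr\"amer \cite{Kramer} and Brion \cite{Brion}, and the spaces built from these. Without the condition on the dimensions $V_\lambda$ can be reducible, as the eigenspaces of the circle show. The Jacobi polynomials of Heckman and Opdam \cite{HS} satisfy (Z1) and (Z2) formally, for all non negative multiplicities. By the theorem they cannot be realized as the kernels of a zonal system on an inhomogeneous manifold.

Szab\'o shows that the geodesic symmetries are isometries. This is false for general Gelfand pairs, and we follow a different route. The leading terms in (Z2) define a graded algebra and a projective variety $Y$. In the group case this is the horospherical contraction \cite{Popov}, and $Y$ is a flag variety. In \S\ref{zonal} we show that $Y$ is always smooth. In \S\ref{DE} we show that the recurrence relations for multiplication on $X$ are given by differential operators on $Y$. There are so many of these that the tangent bundle of $Y$ is nef, as we prove in \S\ref{flag}. At that point we use the following theorem, conjectured by Campana and Peternell and proved in the recent preprint \cite[Cor.~37.2]{CP}.

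\begin{theorem}[\cite{CP}]\label{CPthm}
A smooth complex Fano variety with nef tangent bundle is a flag variety, that is, a rational homogeneous space.
\end{theorem}

This gives a group which respects the leading terms of products. It remains to show that it respects the lower terms too. In \S\ref{res} we prove that almost all residues of the Harish-Chandra series are equivariant, whereas one non equivariant term in $\Delta$ would spoil infinitely many of them. The proof is completed in \S\ref{group}. No classification of Gelfand pairs is used. We begin with an example in which all these objects are explicit.

\section{The pair $(G,K)=(\SO(3),\SO(2))$}

Let $X$ be the unit sphere with coordinates $u_1,u_2,u_3$. Then $\Lambda=\N$ and $c(\lambda)=\lambda(\lambda+1)$. The leading terms of spherical harmonics multiply as functions on the cone $u_1^2+u_2^2+u_3^2=0$, so $Y$ is a conic and $V_\lambda=H^0(\Pro^1,\calO(2\lambda))$. In the coordinates $t=u_1+iu_2$ and $x=u_3/t$ we have
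\[ \Delta=E(E+1)-t^{-2}\partial_x^2,\qquad E=t\partial_t. \]
A series $\sum_kt^{\lambda-2k}f_k(x)$ has eigenvalue $c(\lambda)$ if and only if
\[ 2k(2\lambda+1-2k)f_k=-f_{k-1}''. \]
At $\lambda=k-\frac12$ the recursion is obstructed by the operator $t^{-2k}\partial_x^{2k}$. This is the $\mathrm{SL}(2)$-equivariant operator from $\calO(2k-1)$ to $\calO(-2k-1)$.

If $\partial_x^2$ were replaced by $a(x)\partial_x^2$, the obstruction would be $t^{-2k}(a\partial_x^2)^k$, which is equivariant only for constant $a$. So equivariance of the obstruction for large $k$ forces $\Delta$ to commute with $\partial_x$ and $E-x\partial_x$. These two vector fields span a Borel subalgebra of the complexified Lie algebra of rotations. We shall recover a Borel subalgebra in the same way in general.

\section{Zonal systems}\label{zonal}

Fix a zonal system. Write $\overline{V_\mu}=V_{\mu^*}$, and let $\Pi_\nu$ be the orthogonal projection on $V_\nu$, with $\Pi_\nu=0$ for $\nu\notin\Lambda$. Inner products are linear in the first argument. Let $m:V_\lambda\otimes V_\mu\to L^2(X)$ be multiplication, put $m_\nu=\Pi_\nu m$, and let $f_a$ be an orthonormal basis of $V_\mu$. Comparing integral kernels with (Z2) gives
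\begin{equation}\label{schur}
mm^\dagger=\sum_\nu q_{\lambda\mu}^\nu\Pi_\nu,\qquad
\sum_af_a\Pi_\nu\overline{f_a}=\sum_\kappa q_{\mu\nu}^\kappa\Pi_\kappa .
\end{equation}
So $q_{\lambda\mu}^\nu\geq0$, and $V_\lambda V_\mu$ is the sum of the $V_\nu$ with $q_{\lambda\mu}^\nu>0$. The second identity, applied to $\mu^*$, gives for $g,g'\in V_\lambda$
\begin{equation}\label{ptrace}
\sum_a\langle m_{\lambda+\mu}(g\otimes f_a),m_{\lambda+\mu}(g'\otimes f_a)\rangle=q_{\mu^*,\lambda+\mu}^\lambda\langle g,g'\rangle .
\end{equation}
The constant is positive because $m_{\lambda+\mu}\neq0$.

It follows that the algebraic direct sum $\calA=\bigoplus V_\lambda$ is an algebra. It is generated by the $V_\mu$ with $\mu$ in a finite generating set of $\Lambda$. More precisely, by induction on $\preceq$, every $f\in V_\lambda$ is a combination of monomials in these generators of total weight $\preceq\lambda$. If $V_\nu\subset V_\mu V_\lambda$ then $V_\lambda\subset V_{\mu^*}V_\nu$, and therefore
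\begin{equation}\label{band}
-\mu^*\preceq\nu-\lambda\preceq\mu .
\end{equation}

Choose $\kappa$ in the interior of the cone spanned by $\Lambda$ such that $\deg=(\kappa,\cdot)$ is integral on $Z$. The non-zero $\sigma\succeq0$ in $Z$ have positive degree, and there are finitely many of each degree. In particular (\ref{band}) leaves finitely many values for $\nu-\lambda$, independently of $\lambda$.

The degree filters $\calA$. The associated graded algebra is $R=\bigoplus R_\lambda$, where $R_\lambda$ is a copy of $V_\lambda$ and the product is $m_{\lambda+\mu}$. We write $[f]\in R_\lambda$ for the copy of $f\in V_\lambda$, and we call $\lambda$ its weight. Note that $R_\lambda R_\mu=R_{\lambda+\mu}$.

Call $\mu\in\Lambda$ regular if for every $\lambda\in\Lambda$ some positive multiple of $\mu$ lies in $\lambda+\Lambda$. The regular elements span $\laa$. Let $\widehat Y\subset\mathrm{Spec}\,R$ be the open set on which no $R_\lambda$ vanishes identically. It is enough to require this for one regular $\mu$. Locally on $\widehat Y$ there are units of every weight. Hence $\widehat Y$ is a principal bundle for the torus $\mathrm{Hom}(Z,\C^\times)$ over the projective scheme
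\[ Y=\mathrm{Proj}\bigoplus_kR_{k\mu}, \]
which does not depend on the regular element $\mu$. The functions of weight $\lambda\in Z$ on $\widehat Y$ are the sections of a line bundle $L_\lambda$ on $Y$. For regular $\mu$ the space $R_\mu$ embeds $Y$ in projective space.

\begin{proposition}\label{smooth}
The scheme $Y$ is smooth, and $R_\lambda\to H^0(Y,L_\lambda)$ is injective.
\end{proposition}

\begin{proof}
Let $\mu$ be regular, $V=V_\mu$ and $d_k=\dim V_{k\mu}$. Let $I_k$ be the kernel of $V^{\otimes k}\to R_{k\mu}$ and $p_k$ the orthogonal projection on $I_k^\perp$. By (\ref{schur}) the map $V^{\otimes k}\to R_{k\mu}$ is a multiple of a coisometry. By (\ref{ptrace}) the partial trace of $p_{k+1}/d_{k+1}$ over the last factor is therefore $p_k/d_k$. These density matrices are supported on symmetric tensors. The quantum de Finetti theorem \cite{HM} gives a probability measure $\eta$ on $\Pro(V)$ such that $p_k/d_k$ is the $\eta$-average of the projections on the lines $\C v^{\otimes k}$.

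Let $Y'\subset\Pro(V)$ be the variety of lines $\C v$ with $v^{\otimes k}\perp I_k$ for all $k$. It is the complex conjugate of the reduced variety of $Y$, and it contains the support of $\eta$. A tensor orthogonal to $v^{\otimes k}$ for all $v$ in this support is killed by $p_k$. So $Y$ is reduced. For unit vectors $w$ representing points of $Y'$ we get
\[ \int|\langle v,w\rangle|^{2k}d\eta(v)=1/d_k\qquad(k\in\N). \]
Hence the measure $h(\epsilon)=\eta(B(w,\epsilon))$ of a Fubini--Study ball does not depend on $w\in Y'$. In particular the support of $\eta$ is $Y'$.

Let $N=\dim Y'$, let $\vol$ be the $2N$-dimensional volume on $Y'$, and let $h_0(\epsilon)$ be the volume of a ball of radius $\epsilon$ in $\C^N$. The ratio $\vol(B(w,\epsilon))/h_0(\epsilon)$ is uniformly bounded. As $\epsilon\to0$ it tends to the multiplicity $\theta(w)$ of the $N$-dimensional part of $Y'$ at $w$, see \cite{Thie}. For continuous $F$ Fubini's theorem gives
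\[ \int\Big(\int_{B(w,\epsilon)}F\,d\vol\Big)d\eta(w)=h(\epsilon)\int F\,d\vol . \]
Thus $a=\lim h(\epsilon)/h_0(\epsilon)$ exists, and $\theta\eta=a\,\vol$. We have $a>0$, since $\theta\geq1$ on a non empty open subset of $Y'$. As $h(\epsilon)=O(\epsilon^{2N})$, subvarieties of dimension less than $N$ have $\eta$-measure zero. So $Y'$ has pure dimension and $\eta=a\,\vol$. It follows that $\theta=1$ everywhere, which means that $Y'$ is smooth.

If $[g]$ vanishes on $\widehat Y$, then $[g]R_{k\mu}=0$ for large $k$, and $g=0$ by (\ref{ptrace}).
\end{proof}

The variety $Y$ may be disconnected. For $y\in\widehat Y$ define the coherent state $\psi_\lambda^y\in V_\lambda$ by $\langle f,\psi_\lambda^y\rangle=[f](y)$. These vectors are non-zero, and they span $V_\lambda$ as $y$ varies. Evaluation at $y$ is multiplicative on $R$, so $m_{\lambda+\mu}^\dagger\psi^y_{\lambda+\mu}=\psi^y_\lambda\otimes\psi^y_\mu$. Applying $m$ and using (\ref{schur}) we find
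\begin{equation}\label{coherent}
\psi_\lambda^y\psi_\mu^y=q_{\lambda\mu}^{\lambda+\mu}\,\psi_{\lambda+\mu}^y .
\end{equation}
This identity holds in $\calA$ itself, without lower terms.

\section{The differential equations}\label{DE}

Let $s\in V_\mu$ with $\mu$ regular, and let $R_s$ be the localization of $R$ at $[s]$. We call $\mathrm{Spec}\,R_s$ a chart if $R_s\neq0$ contains a unit of every weight. The charts cover $\widehat Y$, and their non empty intersections are charts. Let $\widehat R_s$ be the ring of series $\sum_{\nu\in Z}u_\nu$, with $u_\nu\in R_s$ of weight $\nu$, which have finitely many terms of degree at least $-k$ for each $k$.

In the Rees algebra $\bigoplus_k\tau^k\calA_{\leq k}$ invert $\tau^{\deg\mu}s$. Modulo the non zero divisor $\tau$ we obtain the smooth algebra $R_s$. By the infinitesimal lifting property the identity of $R_s$ lifts modulo all powers of $\tau$, and the lifts can be taken to preserve the degree. This gives a filtered isomorphism of the completion of $\calA[1/s]$ with $\widehat R_s$, which is the identity on the associated graded algebra. We call it a gauge. Two gauges differ by the exponential of a derivation which lowers the degree.

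In a gauge $f\in V_\lambda$ becomes $[f]$ plus terms of lower degree. The Laplacian is a differential operator of order two on the Rees algebra, so it extends to $\widehat R_s$. Let $E$ be the $\laa_\C$-valued Euler operator, which acts by $\lambda$ in weight $\lambda$. Then
\begin{equation}\label{laplace}
\Delta=c(E)+\sum_{\deg\sigma>0}\Delta_\sigma .
\end{equation}
Here $\Delta_\sigma$ is a differential operator on $R_s$ of weight $-\sigma$ and order at most two, and finitely many occur in each degree.

From now on differential operators on a chart may have coefficients in $\C(E)$, written on the right. Substituting $E=\lambda$ in an operator $M$ of weight $\omega$ gives an operator $M(\lambda)$ from $L_\lambda$ to $L_{\lambda+\omega}$. This makes sense for all $\lambda\in\laa_\C$ outside the poles, in the sense of twisted differential operators. The word generic means outside some hypersurface.

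\begin{lemma}\label{unique}
If $M(\lambda)$ kills $R_\lambda$ for generic $\lambda\in\Lambda$, then $M=0$. If $M(\lambda)$ acts on $R_\lambda$ by a scalar for generic $\lambda\in\Lambda$, then $M\in\C(E)$.
\end{lemma}

\begin{proof}
Let $M$ have order $k$ on $Y$ and let $\mu$ be regular. For $\lambda\in k\mu+\Lambda$ the space $R_\lambda=R_\mu^kR_{\lambda-k\mu}$ generates the $k$-jets of $L_\lambda$. So $M(\lambda)$ is zero, respectively a scalar, for a Zariski dense set of $\lambda$.
\end{proof}

For $\sigma\neq0$ put
\[ \ell_\sigma(\lambda)=c(\lambda)-c(\lambda-\sigma)=2(\sigma,\lambda+\rho)-(\sigma,\sigma),\qquad H_\sigma=\{\ell_\sigma=0\}\subset\laa_\C . \]
The hyperplanes $H_\sigma$ are distinct, because $\sigma/2-\rho$ is the real point of $H_\sigma$ nearest to $-\rho$. The Harish-Chandra series is the unique solution $P=1+\sum_{\deg\sigma>0}P_\sigma$ of $\Delta P=Pc(E)$, with $P_\sigma$ of weight $-\sigma$. The equation reads $P_\sigma\ell_\sigma(E)=\sum_\tau\Delta_\tau P_{\sigma-\tau}$, and so
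\begin{equation}\label{HC}
P=\sum_{k\geq0}\ \sum_{\sigma_1,\ldots,\sigma_k}\Delta_{\sigma_k}\cdots\Delta_{\sigma_1}\prod_{i=1}^k\ell_{\sigma_1+\cdots+\sigma_i}(E)^{-1}.
\end{equation}
As a series with leading term $1$, it is invertible.

Let $\calU$ be the algebra of operators on $\calA$ generated by $\Delta$ and the multiplications by elements of $\calA$. For $D\in\calU$ put $D^\flat=P^{-1}DP$, and let $D^\omega$ be the component of $D^\flat$ of weight $\omega$.

\begin{proposition}\label{recurrence}
For generic $\lambda\in\Lambda$ and $f\in V_\lambda$ we have $D^\omega(\lambda)[f]=[\Pi_{\lambda+\omega}Df]$. Only finitely many $D^\omega$ are non-zero. They are independent of chart and gauge, and so are defined on all of $\widehat Y$.
\end{proposition}

\begin{proof}
Let $\Theta\subset Z$ be the monoid generated by the $\sigma\succeq0$, by the $\sigma$ that occur in (\ref{laplace}), and by the drops in weight in the series of a finite set of homogeneous generators of $\calA$. It has finitely many elements in each degree. The series of any $f\in V_\lambda$ has its weights in $\lambda-\Theta$.

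Fix $k$. If $\ell_\sigma(\lambda)\neq0$ for the finitely many non-zero $\sigma\in\Theta$ of degree at most $k$, then $\Delta f=c(\lambda)f$ determines the series recursively, and $f=P(\lambda)[f]$ up to terms of degree below $\deg\lambda-k$. By (\ref{band}) we have $Df=\sum_\omega\Pi_{\lambda+\omega}Df$, with $\omega$ in a finite set independent of $\lambda$. Expanding these terms in the same way gives $DP[f]=\sum_\omega P[\Pi_{\lambda+\omega}Df]$ to any prescribed precision, for generic $\lambda$. This proves the formula. The other statements follow from Lemma \ref{unique}.
\end{proof}

Choose a basis $\mu_1,\ldots,\mu_r$ of $\laa$ consisting of regular elements. Replacing them by large multiples we have $R_{\mu_i}=H^0(Y,L_{\mu_i})$. Write $E=\sum E_i\mu_i$. Let $s_{ia}$ be an orthonormal basis of $V_{\mu_i}$, and define the lowering operator $M_{ia}$ as the component of weight $-\mu_i$ of $(\overline{s_{ia}})^\flat$.

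\begin{proposition}\label{fields}
There are non-zero $\gamma_i\in\C(E)$ with $\sum_a[s_{ia}]M_{ia}=\gamma_i$. Every vector field $\xi$ of weight zero on a chart satisfies
\begin{equation}\label{chain}
\xi=\sum_{i,a}\xi([s_{ia}])\,M_{ia}\,E_i/\gamma_i .
\end{equation}
\end{proposition}

\begin{proof}
Fix $y\in\widehat Y$ and abbreviate $[\psi_\lambda^y]$ to $\psi_\lambda$. Let $\lambda\in\mu_1+\cdots+\mu_r+\Lambda$ be generic. By Proposition \ref{recurrence} the operator $M_{ia}$ acts on $R_\lambda$ as the adjoint of multiplication by $[s_{ia}]$. Thus $M_{ia}\psi_\lambda=\overline{[s_{ia}](y)}\,\psi_{\lambda-\mu_i}$, and
\[ \sum_a[s_{ia}]M_{ia}\psi_\lambda=\psi_{\mu_i}\psi_{\lambda-\mu_i},\qquad
\sum_a\xi([s_{ia}])M_{ia}\psi_\lambda=\xi(\psi_{\mu_i})\psi_{\lambda-\mu_i}. \]
By (\ref{coherent}) the first expression is $\gamma_i(\lambda)\psi_\lambda$, with $\gamma_i(\lambda)>0$ independent of $y$. The proof of Lemma \ref{unique} applies to these $\lambda$ and gives the first claim.

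Again by (\ref{coherent}) the quotient $\xi(\psi_\lambda)/\psi_\lambda$ is additive in $\lambda$. So both sides of (\ref{chain}) agree on $\psi_\lambda$. On a component of the chart where the $\psi_{\mu_i}$ vanish identically both sides give zero. Since the coherent states span $R_\lambda$, the identity follows in the same way.
\end{proof}

\section{The flag variety}\label{flag}

The next criterion is close to the passage from $\calD$-affinity to nefness, for which we refer to \cite{Daffine} and the references there. We prove the form that we need.

\begin{proposition}\label{nef}
Let $\calD$ be the sheaf of differential operators on a line bundle over a smooth complex projective variety $Y$. Suppose that there is a finite set $F$ of global sections of $\calD$ with $\calD_{\leq1}\subset\calO_Y\cdot F$. Then the tangent bundle $T_Y$ is nef.
\end{proposition}

\begin{proof}
Otherwise there is a map $f:C\to Y$ from a smooth projective curve and an exact sequence $0\to W\to f^*T_Y\to Q\to0$, with $Q$ a line bundle of negative degree. These data, the set $F$, and the finitely many local identities expressing $\calD_{\leq1}\subset\calO_Y\cdot F$ are defined over a finitely generated ring. Specialize them to an algebraically closed field of large characteristic $p$. There $\calD$ denotes the sheaf of crystalline differential operators, which is generated by $\calD_{\leq1}$ and has associated graded sheaf $\Sym\,T_Y$.

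Let $B$ be the unital algebra generated by $F$. Then $\calO_Y\cdot B$ contains $1$ and is stable under left multiplication by $\calD_{\leq1}$. So it equals $\calD$, and $\calD$ is globally generated as a left $\calO_Y$-module.

The $p$-curvature $\partial\mapsto\partial^p-\partial^{[p]}$ takes values in the center of $\calD$, see \cite[\S1]{BMR}. Twisting by a line bundle does not change the center. The $p$-curvature makes $\calD$ a module over the symmetric algebra of the Frobenius pullback $\mathrm{Fr}^*T_Y$. This module is locally free, with the monomials $\prod\partial_i^{k_i}$, $0\leq k_i<p$, as a basis. Consider the quotient
\[ \calM=f^*\calD/(\mathrm{Fr}^*W)f^*\calD . \]
It is globally generated. For the filtration by order its associated graded sheaf is the quotient of $\Sym\,f^*T_Y$ by the ideal generated by the $p$-th powers of sections of $W$. The piece of degree $j$ is non-zero. It has a filtration with quotients $W_i\otimes Q^{j-i}$, where $0\leq i\leq(p-1)\,\mathrm{rank}\,W$ and the bundles $W_i$ do not depend on $j$. So it has no global sections for large $j$. All global sections of $\calM$ therefore lie in a fixed proper step of the filtration, a contradiction.
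\end{proof}

\begin{theorem}\label{isflag}
Every connected component of $Y$ is a flag variety.
\end{theorem}

\begin{proof}
In (\ref{chain}) the section $\xi([s_{ia}])$ is locally a combination of the $[s_{ib}]$ with coefficients in $\calO_Y$. First order operators on $L_\lambda$ are locally sums of functions and vector fields of weight zero. So for generic $\lambda\in\Lambda$ Proposition \ref{nef} applies to $L_\lambda$, with $F$ consisting of $1$ and the operators $[s_{ib}]M_{ia}(\lambda)$. Thus $T_Y$ is nef.

Consider a component of dimension $N>0$. Some $M_{1a}(\lambda)$ is non-zero on it, since $\gamma_1\neq0$. Its symbol is a non-zero section of $\Sym^kT_Y\otimes L_{\mu_1}^{-1}$ for some $k$. As $L_{\mu_1}$ is ample, $T_Y$ is big. So the top Segre number of $T_Y$ is positive. For a nef bundle this number is at most $c_1^N$, and a manifold with nef tangent bundle and $c_1^N>0$ is Fano \cite[Thm.~2.5, Prop.~3.10]{DPS}. Now Theorem \ref{CPthm} applies.
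\end{proof}

Fix a component $Y_1$. It is a flag variety of a simply connected semisimple group, with Lie algebra $\las$ and Borel subalgebra $\lab$. If $Y_1$ is a point then $\las=0$. Line bundles on $Y_1$ have unique linearizations, so $\las$ acts on $\widehat Y$ by vector fields of weight zero. We take these to be zero over the other components.

\begin{lemma}\label{highest}
Let $\mu=\mu_1$. There is a point $y\in\widehat Y$ over $Y_1$ such that $[\psi_\mu^y]$ is a $\lab$-eigenvector and vanishes over the other components.
\end{lemma}

\begin{proof}
We use the notation of Proposition \ref{smooth}, and the usual argument for minimal vectors \cite{KN}. Let $\mathfrak l$ be the Lie algebra of endomorphisms $\xi$ of $V=H^0(Y,L_\mu)$ whose action $\xi_k$ on $V^{\otimes k}$ preserves $I_k$ for all $k$. For $\xi\in\mathfrak l$ we have
\[ \|(1-p_k)\xi_kp_k\|^2=\tr\big(p_k[\xi_k^\dagger,\xi_k]\big)=\frac{kd_k}{d_1}\,\tr[\xi^\dagger,\xi]=0 \]
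in the Hilbert--Schmidt norm. So $\xi_k$ commutes with $p_k$, and $\xi^\dagger\in\mathfrak l$.

The algebra $\lab$ and the projections of $V$ given by the components of $Y$ span a solvable subalgebra of $\mathfrak l$. Its adjoint is a solvable subalgebra of $\mathfrak l$ as well, and so fixes a point of $Y_1$ by Borel's theorem. For $y$ over this point $\psi_\mu^y$ is a joint eigenvector of $\lab$ and the projections. Its leading term does not vanish at $y$, and the lemma follows.
\end{proof}

Take $s=\psi^y_\mu$ with this $y$. The set where $[s]\neq0$ is the open Bruhat cell of $Y_1$, an affine space with coordinates $x_1,\ldots,x_N$. Put $t^\lambda=\psi_\lambda^y/[\psi_\lambda^y](y)$. By (\ref{coherent}) we have $t^\lambda t^\nu=t^{\lambda+\nu}$ in $\calA$, and each $t^\lambda$ divides a power of $s$. Hence $t^\lambda$ is defined in $\calA[1/s]$ for all $\lambda\in Z$, and
\[ R_s=\bigoplus_{\lambda\in Z}t^\lambda\,\C[x_1,\ldots,x_N]. \]
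We call this the standard chart. The $t^\lambda$ are $\lab$-eigenvectors in $R_s$, being up to scalars the only units of weight $\lambda$.

Lifting the $x_i$ arbitrarily, we get a gauge which fixes every $t^\lambda$. Since $\Delta t^\lambda=c(\lambda)t^\lambda$ for $\lambda\in\Lambda$, in any such gauge
\begin{equation}\label{shape}
\Delta_\sigma=t^{-\sigma}\Big(\sum_{i,j}a_{ij}(x)\partial_i\partial_j+\sum_ia_i(x,E)\partial_i\Big),
\end{equation}
with $a_i$ of degree at most one in $E$. It will be important that every term contains a derivative $\partial_i$.

\section{The residues}\label{res}

Let $\varpi(\lambda)$ be the $\lab$-weight of $t^\lambda$. The map $\varpi$ is linear, and its kernel $Z_0\subset Z$ consists of the $\kappa$ for which $L_\kappa$ is trivial on $Y_1$. Let $\laz$ be the span of the vector fields $(\kappa,E)$ with $\kappa\in Z_0$. The $t^\lambda$ have distinct characters for $\lab\oplus\laz$.

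Define $J_\sigma(\lambda)$, for generic $\lambda\in H_\sigma$, as the value of $P_\sigma\ell_\sigma(E)$. This is the obstruction to solving the recursion at weight $\lambda-\sigma$. In conformal geometry the analogous residues are the conformally invariant powers of the Laplacian \cite{GZ}.

A change of gauge multiplies $P$ on the left by $1$ plus terms of lower degree without poles. The $P_\tau$ with $\deg\tau<\deg\sigma$ have no pole along $H_\sigma$. Hence $J_\sigma$ is independent of the gauge, and is defined on all of $Y$. The terms of (\ref{HC}) with a pole along $H_\sigma$ are those in which a partial sum equals $\sigma$. On $H_\sigma$ we have $\ell_{\sigma+\tau}(\lambda)=\ell_\tau(\lambda-\sigma)$. So the pole is at most simple, and
\begin{equation}\label{factor}
P\,\ell_\sigma(E)=P\,J_\sigma\quad\text{along }H_\sigma .
\end{equation}
On the right $P$ is evaluated at $\lambda-\sigma$, where none of its coefficients has a pole along $H_\sigma$.

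\begin{proposition}\label{equivariant}
For all but finitely many $\sigma$ the operator $J_\sigma$ commutes with $\las\oplus\laz$ over $Y_1$.
\end{proposition}

\begin{proof}
Let $\mathcal N$ be the set of finite sums $\sum D_j^\flat b_j$ with $D_j\in\calU$ and $b_j\in\C(E)$. We have $(\Delta^kD)^\flat=\sum_\omega D^\omega c(E+\omega)^k$, and the polynomials $c(E+\omega)$ are distinct. By Vandermonde's determinant $\mathcal N$ contains all components $D^\omega$. So $\mathcal N$ is graded, and it follows that $\mathcal N$ is closed under products. It contains the $M_{ia}$, and the multiplications by elements of $R_{\mu_i}=H^0(Y,L_{\mu_i})$. By (\ref{chain}) it contains $\las$. Thus for $\xi$ in a basis of $\las$ there are identities
\[ P\xi=\sum_jD_jPb_j, \]
valid in every chart. Discard the finitely many $\sigma$ for which some $b_j$ has a pole along $H_\sigma$.

For the other $\sigma$ multiply by $\ell_\sigma(E)$ and use (\ref{factor}). This gives $PJ_\sigma\xi=\sum_jD_jPJ_\sigma b_j$ along $H_\sigma$. Take the component of weight $-\sigma$ and put $J=J_\sigma(\lambda)$ for generic $\lambda\in H_\sigma$. We obtain $J\xi=D'J$ for some differential operator $D'$ on the chart.

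We may assume that $J\neq0$ on $Y_1$. The order of $[\xi,J]=(\xi-D')J$ is at most the order of $J$, so $\xi-D'$ is a function. This function is determined by $\xi$ and $J$. It therefore glues over $Y_1$ and is a constant. The constants form a character of the semisimple algebra $\las$, and so they vanish. Thus $J$ commutes with $\las$.

By (\ref{shape}) the operator $J$ has positive order $k$. Its symbol is an invariant section of $\Sym^kT_{Y_1}\otimes L_{-\sigma}$. The weights of the tangent space at a fixed point of a maximal torus lie in an open half space, so $\Sym^kT_{Y_1}$ has no non-zero invariant section. Hence $\varpi(\sigma)\neq0$.

The Casimir element of $\las$ acts on $L_\lambda$ by a polynomial $C(\lambda)$, whose quadratic part is $|\varpi(\lambda)|^2$ for the Killing form. Since $J$ intertwines, $C(\lambda)-C(\lambda-\sigma)$ vanishes on $H_\sigma$. This affine function is not constant, so it is a non-zero multiple of $\ell_\sigma$. It is invariant under translation by $Z_0$. Therefore $(\kappa,\sigma)=0$ for $\kappa\in Z_0$, which says that $J$ commutes with $\laz$.
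\end{proof}

We now normalize the gauge on the standard chart. Let $v=\sum v_i(x)\partial_i$. Conjugation by $\exp(t^{-\sigma}v)$ fixes all $t^\lambda$, subtracts $t^{-\sigma}v\,\ell_\sigma(E)$ from $\Delta_\sigma$, and otherwise changes only the $\Delta_\tau$ with $\deg\tau>\deg\sigma$. Divide the $a_i$ in (\ref{shape}) by $\ell_\sigma$ with remainder and proceed by increasing degree. We reach a gauge in which each $t^\sigma\Delta_\sigma$ depends on $E$ only through its projection on $\sigma^\perp$. In this normal gauge $\Delta_\sigma$ is determined by its restriction to $H_\sigma$.

\begin{theorem}\label{commute}
In the normal gauge $\Delta$ commutes with $\lab\oplus\laz$.
\end{theorem}

\begin{proof}
The algebra $\lab$ is spanned by its Cartan subalgebras. So it suffices to treat $\xi\in\lab\oplus\laz$ which acts diagonalizably, with real eigenvalues, on the differential operators of the chart. Write $\Delta_\sigma$ as a finite sum of terms $\Delta_{\sigma,w}$ with $[\xi,\Delta_{\sigma,w}]=w\Delta_{\sigma,w}$. Each term has the form (\ref{shape}) and is normalized as above. Let $S$ be the set of pairs $(\sigma,w)$ with $\Delta_{\sigma,w}\neq0$. Suppose that some pair has $w\neq0$. Changing the sign of $\xi$ we may assume $w>0$.

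\emph{Reduction to a ray.} Call an element of $S$ indecomposable if it is not a sum of two or more elements of $S$. Degrees are positive integers, so each element of $S$ is a sum of indecomposable ones. If $(\sigma,w)$ is indecomposable, then by (\ref{HC}) the component of $J_\sigma$ with eigenvalue $w$ is the restriction of $\Delta_{\sigma,w}$ to $H_\sigma$, which is non-zero. By Proposition \ref{equivariant} only finitely many indecomposable pairs have $w\neq0$.

Hence $w/\deg\sigma$ has a maximum $\alpha>0$ on $S$, attained by finitely many indecomposable pairs. Among the corresponding points $\sigma/\deg\sigma$ choose a vertex of their convex hull. Let $\tau$ be the primitive vector of $Z$ on its ray, and put $w_0=\alpha\deg\tau>0$. A sum of elements of $S$ is a multiple of $(\tau,w_0)$ only if every summand is. Write
\[ \Delta_{j\tau,jw_0}=t^{-j\tau}Q_j\qquad(j\geq1). \]
The $Q_j$ commute with $t^\tau$ and are not all zero. On $H_{k\tau}$ we have $\ell_{j\tau}=|\tau|^2j(k-j)$. So the component of $J_{k\tau}$ with eigenvalue $kw_0$ equals $t^{-k\tau}\sum_iQ_iU_{k-i}$, where $U_0=1$ and
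\begin{equation}\label{ray}
|\tau|^2j(k-j)U_j=\sum_{i=1}^jQ_iU_{j-i}\qquad(0<j<k).
\end{equation}
We show that this component is non-zero for infinitely many $k$, contrary to Proposition \ref{equivariant}.

\emph{The leading symbol.} By (\ref{shape}) a non-zero $Q_j$ has order $1$ or $2$ in the $\partial_i$. Let $1/h$ be the maximum of $(\mathrm{ord}\,Q_j)/j$. Then $2h$ is an integer. Let $a$ be the symbol of order one of $Q_h/(h|\tau|)^2$, with $a=0$ if $h$ is not an integer. Let $b$ be the symbol of order two of $Q_{2h}/(h|\tau|)^2$. They are not both zero.

The operator $U_j$ has order at most $j/h$, and only $a$ and $b$ contribute to its symbol of that order. Let $k=lh$ with $k$ and $l$ integers. Let $u_j$ be the symbol of order $j$ of $U_{jh}$, multiplied by $\prod_{i=1}^ji(l-i)$, and put $u_j=0$ if $jh$ is not an integer. Then (\ref{ray}) becomes
\[ u_j=a\,u_{j-1}+(j-1)(l-j+1)\,b\,u_{j-2},\qquad u_0=1,\quad u_{-1}=0. \]
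The same formula for $j=l$ gives the symbol of order $l$ of $\sum_iQ_iU_{k-i}$, up to a positive factor. Thus $u_l$ is the determinant of a tridiagonal matrix of size $l$, with diagonal entries $a$ and off-diagonal products $-i(l-i)b$. This is Sylvester's determinant, the characteristic polynomial of $e+f$ in the irreducible representation of $\mathfrak{sl}(2)$ of dimension $l$. Hence
\[ u_l=\prod_{i=0}^{l-1}\big(a+(l-1-2i)\sqrt{-b}\,\big). \]
If $a=0$, then $u_l\neq0$ for all even $l$. If $a\neq0$, then $h$ is an integer, and we evaluate at a point where $a$ does not vanish. There $u_l$ can vanish only if $b\neq0$ and $a/\sqrt{-b}$ is an integer of the parity of $l-1$. So $u_l\neq0$ for all $l$ of one parity. In both cases we have the desired contradiction.
\end{proof}

\section{The group}\label{group}

We keep the standard chart and the normal gauge. The ring $\widehat R_s$ is a domain. It has commuting derivations $\partial_1,\ldots,\partial_N,E_1,\ldots,E_r$, whose common constants in the fraction field $\mathbb F$ are the complex numbers.

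The map $\calA\to\widehat R_s$ is injective. Indeed its kernel is an ideal stable under $\Delta$. If it contained $f\neq0$, it would contain $f\overline f$, and hence the non-zero constant $\Pi_0(f\overline f)$.

Next, the principal symbol $g$ of $\Delta$ is a non degenerate quadratic form in $N+r$ variables over $\mathbb F$. To see this, let $f_i$ run over generators of $\calA$. They give local coordinates on $X$, so the matrix of functions $[[\Delta,f_i],f_j]$ has rank $n$. Hence $g$ has rank at least $n$. On the other hand $R$ contains $N+r$ algebraically independent homogeneous elements. Their monomials of degree at most $k$ have weights of norm $O(k)$. By (Z1) and Weyl's law the corresponding $V_\lambda$ have total dimension $O(k^n)$. So $N+r\leq n$.

\begin{lemma}\label{kernel}
Let $u_i,v_i\in\widehat R_s$ be finitely many elements such that $\sum_iu_i\circ\Delta^k\circ v_i=0$ for all $k\in\N$. Then $\sum_iu_i\otimes v_i=0$ in $\widehat R_s\otimes_\C\widehat R_s$.
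\end{lemma}

\begin{proof}
Let $\partial^I$ be a monomial in the $N+r$ derivations and put $z_I=\sum_iu_i\,\partial^Iv_i/I!$. Suppose that some $z_I$ is non-zero, and let $k$ be the least $|I|$ for which this happens. By the Leibniz rule the operator $\sum u_i\Delta^kv_i$ has order at most $k$, with symbol $z(\partial_\zeta)\,g(\zeta)^k$, where $z(\zeta)=\sum_{|I|=k}z_I\zeta^I$.

The map $z\mapsto z(\partial_\zeta)g^k$ is injective on forms of degree $k$. It suffices to check this for $g=\sum\zeta_j^2$ and real $z$, by extension of scalars. Then $g^k$ is a positive multiple of the average of $(u,\zeta)^{2k}$ over unit vectors $u$. So $z(\partial_\zeta)^2g^k$ is a positive multiple of the average of $z(u)^2$, which is non-zero.

This contradiction shows that all $z_I$ vanish. We may assume that the $v_i$ are linearly independent over $\C$. By the Wronskian criterion the families $(\partial^Iv_i)_I$ are then linearly independent over $\mathbb F$, and so all $u_i$ are zero.
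\end{proof}

\begin{proposition}\label{stable}
The derivations in $\lab\oplus\laz$ preserve each subspace $V_\mu\subset\widehat R_s$.
\end{proposition}

\begin{proof}
Let $f_a$ be an orthonormal basis of $V_\mu$. By (\ref{schur}) the operator $D_k=\sum_af_a\Delta^k\overline{f_a}$ acts on every $V_\lambda$ by a scalar. So $D_k^\flat\in\C(E)$ by Proposition \ref{recurrence} and Lemma \ref{unique}. Let $\xi\in\lab\oplus\laz$. By Theorem \ref{commute} and (\ref{HC}) it commutes with $P$, and hence with $D_k=PD_k^\flat P^{-1}$. Lemma \ref{kernel} applied to $[\xi,D_k]=0$ gives
\[ \sum_a\xi(f_a)\otimes\overline{f_a}=-\sum_af_a\otimes\xi(\overline{f_a}). \]
The $\overline{f_a}$ are linearly independent, so $\xi(f_a)\in V_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the automorphisms of $\calA$ which commute with conjugation and preserve each $V_\lambda$. They preserve the integral $\Pi_0$, so they are unitary, and they form a compact Lie group because $\calA$ is finitely generated. They also preserve $\|f\|_\infty=\lim\|f\|_{2k}$. Since $\calA$ is dense in $C(X)$, they come from homeomorphisms of $X$. These are smooth, as finitely many $V_\lambda$ embed $X$, and they are isometries, as they commute with $\Delta$. So $G$ is the identity component of this group. Its complexified Lie algebra $\mathfrak g_c$ consists of all derivations of $\calA$ which preserve each $V_\lambda$.

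By Proposition \ref{stable} the solvable algebra $\lab\oplus\laz$ maps into $\mathfrak g_c$, and hence into a Borel subalgebra of $\mathfrak g_c$. So a highest weight vector in $\calA$ is an eigenvector of $\lab\oplus\laz$ in $\widehat R_s$. The nilradical of $\lab$ is transitive on the Bruhat cell, and the $t^\nu$ have distinct characters. Therefore the highest weight vector is a multiple of a single $t^\nu$, and $\nu$ is determined by its highest weight.

It follows that $\calA$ is a multiplicity free $G$-module. In particular its only invariants are the constants, so $G$ is transitive on $X$, and $(G,K)$ is a Gelfand pair. The highest weights span a lattice of rank at most $r$, since $\nu\in Z$. The Casimir operator of $G$ is bounded by a multiple of $\Delta$ as a quadratic form, so the highest weights in $V_\lambda$ have norm $O(|\lambda|)$. Counting the $\lambda\in\Lambda$ in a large ball shows that the rank is at least $r$.

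Finally let $\dim V_\lambda$ be a polynomial on $\Lambda$, and let $\mu$ be regular. The polynomials $\dim V_{k\mu}$ and $\chi(Y,L_{k\mu})$ agree for large $k$, hence for $k=0$. So $\chi(Y,\calO_Y)=1$, and $Y$ is connected by Theorem \ref{isflag}. Now Proposition \ref{smooth} shows that every non-zero $f\in V_\lambda$ has a non-zero term of weight $\lambda$ in $\widehat R_s$. So the only possible highest weight vector in $V_\lambda$ is $t^\lambda$, and $V_\lambda$ is irreducible.
\end{proof}

\section{Conclusions}

The Sturm--Liouville property and the product rule of the zonal spherical functions characterize the compact connected Gelfand pairs. Once $G$ and $K$ have been recovered, so have the homogeneous vector bundles on $X$ and their matrix valued spherical functions. In this sense the scalar kernels on $X$ contain the matrix valued theory of \cite{HvP}. The preprint \cite{CP} enters the proof only in Theorem \ref{isflag}.

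Some questions are left open. We have assumed that the spectrum is a monoid and that the quadratic part of the eigenvalue is positive definite. Both hold for the normal metrics on every Gelfand pair. We do not know whether it is enough to assume that the kernels of a decomposition into Laplace eigenfunctions span an algebra. Nor have we classified the zonal systems in which the $V_\lambda$ are reducible. Finally one may drop commutativity, and ask for a similar characterization of all compact homogeneous spaces by their Hecke algebras.

\end{document}
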